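# A Short Proof of the Minimax Rates for Community Detection in Inhomogeneous Multilayer Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu and Ma determined the minimax rates of global and individualized community detection in a two-block multilayer network whose layer-wise labels are noisy copies of a common assignment. Their exponents involve a minimum over subsets of layers and depend on a parity. We give a short, self-contained proof of both rates, for the same refinement algorithm. The upper bounds rest on writing the refinement step as a sum of clipped log-likelihood ratios. The lower bounds follow from one pairing of label configurations and one application of Jensen's inequality. The argument treats both tasks and both parities together, and it removes the condition tying the number of layers to the signal strength.

## 1 Introduction

Several networks are often recorded on one set of subjects, with communities that are similar but not identical from one network to the next. The *inhomogeneous multilayer stochastic block model* [3, 12] describes this situation as follows. There is a global assignment $z^\star\in\{\pm1\}^n$, and layer $\ell\in[L]$ has labels
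$$z^{(\ell)}_i=z^\star_i\,\xi^{(\ell)}_i,$$
where the signs $\xi_i^{(\ell)}$ are independent and equal $-1$ with probability $\rho$. Given the labels, the edges $A^{(\ell)}_{ij}=A^{(\ell)}_{ji}$, $i<j$, are independent Bernoulli variables. Their mean is $p_\ell$ if $z_i^{(\ell)}=z_j^{(\ell)}$ and $q_\ell$ otherwise. From the edges, with $\rho,p_\ell,q_\ell$ known, there are two tasks:

1. *Global estimation:* recover $z^\star$.
2. *Individualized estimation:* recover each $z^{(\ell)}$.

Let $\mathcal P_n$ be the set of $z^\star$ whose two communities have sizes in $[n/(2\beta),n\beta/2]$. The loss is $\mathcal L(x,y)=n^{-1}\min\{d_{\rm H}(x,y),d_{\rm H}(-x,y)\}$, where $d_{\rm H}$ is Hamming distance. Throughout, we assume
$$\rho=o(1),\qquad \beta=1+o(1),\qquad \log L=o(n),\qquad q_\ell<p_\ell\le (C_0q_\ell)\wedge(1-c_0)\quad\text{for all }\ell, \tag{1}$$
with constants $C_0>1$ and $c_0\in(0,1)$. Chen, Liu and Ma [3] found the minimax rates of both tasks. This paper gives a simpler proof of their result.

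### 1.1 Main Contributions

For $t\in\mathbb R$ and $S\subseteq[L]$, put
$$g_\ell(t)=\log\big[p_\ell^tq_\ell^{1-t}+(1-p_\ell)^t(1-q_\ell)^{1-t}\big],\qquad \psi_S(t)=\frac n2\sum_{\ell\in S}\big[g_\ell(t)+g_\ell(1-t)\big],$$
$$\psi_S^\star(x)=\sup_{0\le t\le1}\{xt-\psi_S(t)\},\qquad J=-\log\big(2\sqrt{\rho(1-\rho)}\big).$$
The function $\psi_S$ is convex and symmetric about $1/2$. Thus the signal strength $a_S:=\psi_S^\star(0)$ equals $-\psi_S(1/2)$ and is additive over layers. For an integer $k\ge0$ with parity $\kappa\in\{0,1\}$, define
$$K(S,k)=(k+\kappa)J+\psi_S^\star(-2\kappa J). \tag{2}$$
The signal-to-noise ratios of [3] are $\mathcal I_S=K(S,|S^c|)$ and $\mathcal J_{\{\ell\}}=K(\{\ell\},1)$. The exponents of the two tasks are
$$\mathcal E_\star=\min_{S\subseteq[L]}\mathcal I_S,\qquad \mathcal E_\ell=\Big(\min_{S\ni\ell}\mathcal I_S\Big)\wedge\mathcal J_{\{\ell\}}.$$
We let $v\in\{\star\}\cup[L]$ index the target, with $z^{(\star)}=z^\star$. Taking $t=1/2$ in (2), and noting that $\mathcal I_{[L]}=a_{[L]}$, gives
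$$K(S,k)\ge kJ+a_S,\qquad J\wedge a_{[L]}\le\mathcal E_v\le a_{[L]}. \tag{3}$$
Since $J\to\infty$, any one exponent diverges exactly when $a_{[L]}\to\infty$, and then all of them diverge uniformly.

#### 1.1.1 Estimation errors

The main result of [3] is that the minimax rate for $z^{(v)}$ is
$$\exp\{-(1+o(1))\mathcal E_v\},$$
and that maximum a posteriori (MAP) refinement of any consistent initializer attains it for all $v$. There the rate for $z^{(\ell)}$ is written as a sum of two exponentials, which differs from this form by a factor of at most two.

Theorem 2.1 below gives the lower bounds of [3, Section 2], and Theorem 4.1 gives the optimality theorems of [3, Section 4.3]. Our hypotheses are weaker in three respects:

- The upper bounds do not need $\log L+Le^{-c'J}\ll\mathcal E_v$.
- The lower bounds do not need $p_\ell/q_\ell$ to be bounded away from $1$.
- The condition $\log L\ll n^c$, for some $c<1$, is relaxed to $\log L=o(n)$.

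Consistent initialization is a hypothesis of the optimality theorems, both in [3] and here. We also show that it can be met in polynomial time whenever the exponents diverge. The separate analysis of spectral clustering in [3] is neither used nor reproved.

#### 1.1.2 Ideas of the proof

The upper bound in [3] is first obtained as a sum over all $2^L$ subsets of layers. That sum is then compared with its largest term, using product identities, a case analysis and Sion's minimax theorem. We avoid this sum. The MAP rule thresholds a sum of independent *clipped* scores, and in a weak layer clipping and label flips barely change the Chernoff bound. A union bound is needed only over the strong layers. Each of these adds a diverging amount to the exponent, so the union bound costs a negligible factor.

The lower bounds in [3] use three reductions to testing, followed by separate tail estimates for the even case and for three odd regimes. We use one reduction and one tail estimate, with no central limit theorem.

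### 1.2 Related Work

The single-layer rate is due to Zhang and Zhou [17], and the case $\rho=0$ is treated in [11, 15]. The rates for $\rho>0$, the algorithm, and the explanation of the parity effect all come from [3], whose proof is the only one we know. Later work on this model [5, 16] concerns the different problem of weak recovery.

Our tools are classical. Leave-one-out refinement with alignment is due to Gao, Ma, Zhang and Zhou [4]. Reduction to one coordinate is Assouad's method [1], and comparing partitions through pairs of nodes goes back to Rand [13]. Lemma 2.2 is a form of the Shannon–Gallager–Berlekamp bound [14]; see [2, 18] for related bounds in block models. Lemma 3.1 is the max-product computation on a star [10]. Clipped likelihood ratios also arise in Huber's robust tests [8], and a similar joint MAP rule for two data sets is studied in [6]. The initializer follows Guédon and Vershynin [7].

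### 1.3 Paper Organization

Section 2 proves the lower bounds. Section 3 recalls the algorithm and puts it in closed form, and Section 4 proves its optimality. Appendix A constructs the initializer.

### 1.4 Notation

We write $[n]=\{1,\dots,n\}$, $x\wedge y=\min\{x,y\}$, $\psi_\ell=\psi_{\{\ell\}}$ and $a_\ell=a_{\{\ell\}}$. The letters $C,c$ denote positive constants, and $\varepsilon$ denotes a positive sequence tending to zero. They may change from line to line, but never depend on the node, layer, subset, target, $t$ or $z^\star$. All statements are for large $n$.

We take $\rho>0$ until Remark 4.1 and set $\lambda=\log\frac{1-\rho}{\rho}$. Since $\lambda-2J=\log(4(1-\rho)^2)$, we have $\lambda\ge2J$.

## 2 Fundamental Limits

**A single-node setup.** Fix a node $i$ and write $\xi_\ell=\xi_i^{(\ell)}$. Let $\mathcal F_i$ be generated by the labels of all other nodes, the edges not incident to $i$, and any auxiliary randomness of the estimator. Define the edge log-likelihood ratios
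$$Y^{(\ell)}_{ij}=A^{(\ell)}_{ij}\log\frac{p_\ell}{q_\ell}+(1-A^{(\ell)}_{ij})\log\frac{1-p_\ell}{1-q_\ell}.$$
Given $\mathcal F_i$-measurable *working labels* $u_j^{(\ell)}\in\{\pm1\}$, $j\ne i$, set
$$W_\ell=\sum_{j\ne i}u_j^{(\ell)}Y_{ij}^{(\ell)},\qquad X_\ell=z_i^{(\ell)}W_\ell,\qquad Q(s)=\sum_{\ell=1}^L s_\ell(W_\ell+\lambda s_\star), \tag{4}$$
where $s=(s_\star,s_1,\dots,s_L)\in\{\pm1\}^{L+1}$. Given $\mathcal F_i$ and $z_i^\star$, the pairs $(\xi_\ell,X_\ell)$ are independent across layers.

Let $F_i\in\mathcal F_i$ be the event that every layer has at most $(\rho+\eta)n$ flipped labels among the nodes $j\ne i$, where $\eta=\sqrt{\log(nL)/n}=o(1)$. By Hoeffding's inequality, $\mathbb P(F_i^c)\le Le^{-2n\eta^2}\le n^{-2}$.

We call the conditioning *regular* if $z^\star\in\mathcal P_n$, the event $F_i$ holds, and every $u^{(\ell)}$ differs from $z^\star_{-i}$ in at most $\varepsilon n$ places. In statements under regular conditioning, $\mathbb P$ and $\mathbb E$ are conditional on $\mathcal F_i$ and $z_i^\star$.

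### 2.1 The Layer-Wise Scores

The next lemma serves both the lower and the upper bounds.

**Lemma 2.1** (Cumulants of a score). *Under regular conditioning, for either value of $\xi_\ell$ and all $|t|\le1$, the function $\Lambda_\ell(t)=\log\mathbb E[e^{-tX_\ell}\mid\xi_\ell]$ satisfies*
$$|\Lambda_\ell(t)-\psi_\ell(t)|\le\varepsilon a_\ell,\qquad |\Lambda_\ell(t)|\le Ca_\ell,\qquad \Lambda_\ell''(t)\le Ca_\ell.$$

*Proof.* Drop the index $\ell$. By (1), $\theta=\log\frac{p(1-q)}{q(1-p)}$ is bounded. Hence, on $[-1,2]$,
$$g''(t)=\frac{\theta^2q(1-q)e^{\theta t}}{(1-q+qe^{\theta t})^2}\asymp\theta^2q(1-q).$$
Since $g(0)=g(1)=0$, we have $g(t)=\frac12t(t-1)g''(t')$ for some $t'\in[-1,2]$. As $a=-ng(1/2)$, it follows that
$$ng''(t)\asymp a,\qquad n|g(t)|\le Ca\qquad(-1\le t\le2). \tag{5}$$

The cumulant generating function of $Y_{ij}$ is $g(t)$ for an edge of mean $q$, and $g(1+t)$ for an edge of mean $p$. Sort the nodes $j\neq i$ by the pair of signs $(z_i^{(\ell)}z_j^{(\ell)},\,z_i^{(\ell)}u^{(\ell)}_j)$. With the corresponding counts,
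$$\Lambda(t)=n_{++}\,g(1-t)+n_{--}\,g(t)+n_{+-}\,g(1+t)+n_{-+}\,g(-t).$$
By regularity, the first two counts are $n/2+o(n)$ and the last two are $o(n)$. All three claims now follow from (5). ∎

### 2.2 Testing Error and Parity

**Lemma 2.2** (Tilting bound). *Let $U$ take finitely many values. If $\Lambda(t)=\log\mathbb Ee^{-tU}$ satisfies $\Lambda''\le\sigma^2$ on $[0,1]$, then*
$$\mathbb E[1\wedge e^{-U}]\ge\exp\Big\{\min_{[0,1]}\Lambda-\sigma\Big\}.$$

*Proof.* Let $t$ minimize $\Lambda$ on $[0,1]$, and let $\mathbb E_t$ be expectation under the density $e^{-tU-\Lambda(t)}$. Under this law $U$ has mean $\mu=-\Lambda'(t)$ and variance $\Lambda''(t)$.

The function $h(x)=\max\{x,0\}-tx$ is 1-Lipschitz. Also $h(\mu)=0$, because $\mu>0$ forces $t=1$ and $\mu<0$ forces $t=0$. Jensen's inequality gives
$$\mathbb E[1\wedge e^{-U}]=e^{\Lambda(t)}\,\mathbb E_te^{-h(U)}\ge e^{\Lambda(t)-\mathbb E_t|U-\mu|}\ge e^{\Lambda(t)-\sigma}.\qquad∎$$

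For $S,R\subseteq[L]$, not necessarily disjoint, define
$$T_{S,R}=\sum_{\ell\in S}X_\ell+\lambda\sum_{\ell\in R}\xi_\ell.$$

**Lemma 2.3** (Testing error). *Under regular conditioning, with $K=K(S,|R|)$,*
$$\mathbb E[1\wedge e^{-T_{S,R}}]\ge\exp\{-(1+\varepsilon)K-C\sqrt K\}.$$

*Proof.* Let $k=|R|$ have parity $\kappa$. The event $\sum_{\ell\in R}\xi_\ell=-\kappa$ has probability at least
$$(\rho(1-\rho))^{(k+\kappa)/2}=(2e^J)^{-(k+\kappa)}.$$
On this event, $T_{S,R}\le U:=\sum_{\ell\in S}X_\ell-2\kappa J$. Given all the signs $\xi_\ell$, Lemma 2.1 shows that for $t\in[0,1]$,
$$\log\mathbb E[e^{-tU}\mid\xi]\ge2\kappa Jt+\psi_S(t)-\varepsilon a_S\ge-\psi_S^\star(-2\kappa J)-\varepsilon a_S.$$
The second derivative of the left side is at most $Ca_S$. By Lemma 2.2,
$$\mathbb E[1\wedge e^{-T_{S,R}}]\ge\exp\{-K-2k\log2-\varepsilon a_S-C\sqrt{a_S}\}.$$
Finally, $a_S\le K$ and $k\le K/J$ by (3). ∎

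### 2.3 Minimax Lower Bounds

We handle the sign ambiguity in the loss by counting ordered pairs. For $x,y\in\{\pm1\}^n$,
$$\#\{(i,j):x_ix_j\ne y_iy_j\}=2n^2\mathcal L(x,y)\big(1-\mathcal L(x,y)\big). \tag{6}$$
Indeed, a pair is counted when $x$ and $y$ disagree at exactly one of its two nodes.

**Theorem 2.1** (Minimax lower bounds for both tasks). *Assume (1), and that $\mathcal P_n$ contains an assignment with unequal community sizes. Then, for every target $v$,*
$$\inf_{\hat z}\sup_{z^\star\in\mathcal P_n}\mathbb E\mathcal L(\hat z,z^{(v)})\ge\frac1{24}\exp\{-(1+\varepsilon)\mathcal E_v-C\sqrt{\mathcal E_v}\}.$$
*In particular, if $\mathcal E_v\to\infty$, the minimax risk is at least $e^{-(1+\delta_n)\mathcal E_v}$ for some $\delta_n=o(1)$ independent of $v$. If $\mathcal E_v=O(1)$, it is bounded away from zero.*

*Proof.* Let $m=\lfloor n/2\rfloor$, and draw $z^\star$ uniformly from the assignments with $m$ or $m+1$ positive entries. These all lie in $\mathcal P_n$. Let $B_i$ be the event that $z^\star_{-i}$ has $m$ positive entries. Then
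$$\mathbb P(B_i)=\frac{2\binom{n-1}{m}}{\binom{n+1}{m+1}}=\frac{2(m+1)(n-m)}{n(n+1)}\ge\frac12,$$
so $\mathbb P(B_i\cap F_i)\ge1/3$.

Condition on $\mathcal F_i$ within $B_i\cap F_i$, and take $u^{(\ell)}=z^{(\ell)}_{-i}$. The conditioning is regular for both values of $z_i^\star$, and these values are equally likely. Let $P(s,y)$ be the joint mass function of the labels $s$ of node $i$ and its incident edges $y$. As a function of $s$, layer $\ell$ contributes a factor proportional to $e^{\lambda s_\star s_\ell/2}$ for its flip and to $e^{s_\ell W_\ell/2}$ for its edges. Hence $P(s,y)\propto e^{Q(s)/2}$ for fixed $y$.

Choose an involution $\phi$ of the labels according to the term attaining $\mathcal E_v$:

- If that term is $\mathcal I_S$, let $\phi$ negate $s_\star$ and all $s_r$ with $r\in S$, and put $R=S^c$.
- If it is $\mathcal J_{\{\ell\}}$, let $\phi$ negate only $s_\ell$, and put $S=R=\{\ell\}$.

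In both cases $\phi$ negates $s_v$, and $K(S,|R|)=\mathcal E_v$. By (4), at the true labels we have $P(\phi s,y)/P(s,y)=e^{-T_{S,R}}$.

For each $y$, any guess of $s_v$ is wrong at one of $s$ and $\phi s$. Its conditional error probability is therefore at least
$$\frac12\sum_{s,y}P(s,y)\wedge P(\phi s,y)=\frac12\,\mathbb E[1\wedge e^{-T_{S,R}}]\ge\frac b2,$$
where $b=\exp\{-(1+\varepsilon)\mathcal E_v-C\sqrt{\mathcal E_v}\}$, by Lemma 2.3.

Now let $\hat z$ be any estimator and let $j\ne i$. Given $\mathcal F_i$, the product $\hat z_i\hat z_jz_j^{(v)}$ is a guess of $z_i^{(v)}$ based on $y$. Thus $\mathbb P(\hat z_i\hat z_j\ne z_i^{(v)}z_j^{(v)})\ge b/6$. Summing over pairs and using (6), the Bayes risk is at least $n(n-1)b/(12n^2)\ge b/24$. The last two assertions follow from (3). ∎

**Remark 2.1.** The condition on $\mathcal P_n$ only rules out a space consisting solely of exact bisections. It is implicit in [3], whose proof lets a block of labels vary freely within $\mathcal P_n$, and it cannot be dropped. To see this, take $L=1$, $\rho=0$, fixed $p>q$, even $n$ and $\beta=1$. Two bisections that differ by $k\le n/4$ swaps disagree on $2k(n-2k)$ pairs. By the Chernoff bound at $t=1/2$, maximum likelihood errs with probability at most
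$$\sum_{1\le k\le n/4}n^{2k}e^{-2k(n-2k)a_1/n}=e^{-(2-o(1))a_1},$$
whereas $\mathcal E_\star=a_1$.

## 3 The Two-Stage Algorithm

We analyze Algorithm 3 of [3], which consists of two stages and a final alignment.

**Stage I (initialization).** For each $i$, compute an estimate $\tilde z^{(-i)}$ of $z^\star_{-i}$ from the network with node $i$ deleted.

**Stage II (MAP refinement).** For each $i$, take $u^{(\ell)}=\tilde z^{(-i)}$ in every layer, and let $\hat s^{(i)}$ maximize $Q$, with ties broken arbitrarily.

**Alignment.** For each $v$, insert $\hat s_v^{(i)}$ into $\tilde z^{(-i)}$ at position $i$, and call the result $\bar z^{(v,i)}$. Output as $\hat z_i^{(v)}$ the most frequent value of $\bar z_j^{(v,1)}$ over the nodes $j$ with $\bar z_j^{(v,i)}=\bar z_i^{(v,i)}$.

In [3], the Stage II objective is written as
$$\sum_\ell\Big\{\lambda\mathbf 1\{s_\ell=s_\star\}+\sum_{j\neq i:\ \tilde z_j^{(-i)}=s_\ell}Y_{ij}^{(\ell)}\Big\}.$$
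This equals $Q(s)/2$ plus a term free of $s$. To maximize it, define the clipping function $\tau(x)=\max\{-\lambda,\,x\wedge\lambda\}$.

**Lemma 3.1** (Closed form of the refinement). *Every maximizer $s$ of $Q$ satisfies*
$$s_\star\sum_{\ell}\tau(W_\ell)\ge0,\qquad s_\ell\Big[W_\ell+\tau\Big(\sum_{r\ne\ell}\tau(W_r)\Big)\Big]\ge0\quad(\ell\in[L]).$$

*Proof.* For $\sigma=\pm1$, we have $|x+\lambda\sigma|=\max\{|x|,\lambda\}+\sigma\tau(x)$. Maximizing $Q$ over $s_1,\dots,s_L$ therefore leaves $s_\star\sum_\ell\tau(W_\ell)$ plus a constant, which proves the first claim.

Maximizing only over the $s_r$ with $r\ne\ell$ leaves
$$s_\ell W_\ell+s_\star\Big(\lambda s_\ell+\sum_{r\ne\ell}\tau(W_r)\Big)$$
plus a constant. Maximize over $s_\star$ and use the identity again to obtain the second claim. ∎

## 4 Performance of the Two-Stage Algorithm

### 4.1 Performance of the Initialization

**Assumption 4.1** (Consistent initialization). For some $\delta_{{\rm init},n}=o(1)$, uniformly over $i$ and $z^\star\in\mathcal P_n$,
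$$\mathbb P\big(\mathcal L(\tilde z^{(-i)},z^\star_{-i})>\delta_{{\rm init},n}\big)=o(1/n).$$

The corresponding assumption in [3] asks for the stronger bound $O(n^{-1-c})$. The following proposition shows that the assumption can be met. It is not used in the proof of Theorem 4.1.

**Proposition 4.1** (Existence of an initializer). *Under (1), if $a_{[L]}\to\infty$, then some polynomial-time procedure satisfies Assumption 4.1.*

*Proof.* See Appendix A. ∎

### 4.2 Performance of the Refinement

The first lemma is the counterpart of Lemma 2.3. Parity enters only because a sum of an odd number of signs cannot vanish.

**Lemma 4.1** (Chernoff bound with parity). *Let $N$ be a sum of $k$ independent signs, each equal to $-1$ with probability $\rho$. Suppose that $\mathbb E[e^{-tU}\mid N]\le e^{\psi_S(t)+\varepsilon a_S}$ for all $t\in[0,1]$. Then*
$$\mathbb P(U+\lambda N\le0)\le e^{-(1-\varepsilon)K(S,k)}.$$

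*Proof.* We have $\mathbb P(N=x)=w(x)e^{-kJ+\lambda x/2}$, where $w$ is the mass function of a sum of $k$ fair signs. Fix $t\in[0,1/2]$. Apply Markov's inequality with parameter $t$ if $x<0$, and with $1-t$ if $x\ge0$. Since $\psi_S(1-t)=\psi_S(t)$,
$$\mathbb P(U+\lambda N\le0,\ N=x)\le w(x)\exp\big\{-kJ-(\tfrac12-t)\lambda|x|+\psi_S(t)+\varepsilon a_S\big\}.$$
Whenever $w(x)>0$, we have $\lambda|x|\ge2\kappa J$, where $\kappa$ is the parity of $k$. Summing over $x$ gives the bound
$$\exp\{-(k+\kappa)J+2\kappa Jt+\psi_S(t)+\varepsilon a_S\}.$$
By symmetry, the supremum defining $\psi_S^\star(-2\kappa J)$ is attained in $[0,1/2]$. Choose that $t$ and use $a_S\le K(S,k)$. ∎

Let $V_\ell=\tau(\xi_\ell X_\ell)=z_i^\star\,\tau(W_\ell)$ be the clipped score. In a weak layer it obeys the same Chernoff bound as $X_\ell$. The error in the exponent is proportional to $a_\ell$, so it remains negligible when summed over any number of layers.

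**Lemma 4.2** (Weak layers). *Under regular conditioning, if $a_\ell\le\sqrt J$, then $\mathbb Ee^{-tV_\ell}\le e^{\psi_\ell(t)+\varepsilon a_\ell}$ for all $t\in[0,1]$.*

*Proof.* Drop the index $\ell$. If $|X|\le\lambda$, or if $\xi X<-\lambda$, then $V\ge\xi X$. Otherwise $V=\lambda$. Hence
$$\mathbb Ee^{-tV}\le\mathbb Ee^{-t\xi X}+\mathbb P(|X|>\lambda).$$
Put $\mu=e^{\psi(t)+\varepsilon a}\ge e^{-a}$, with $\varepsilon$ as in Lemma 2.1. By that lemma and Markov's inequality,
$$\mathbb Ee^{-t\xi X}\le(1-\rho)\mu+\rho e^{Ca},\qquad \mathbb P(|X|>\lambda)\le\frac{\mathbb E\cosh X-1}{\cosh\lambda-1}\le3\rho(e^{Ca}-1).$$
The last step uses $\cosh\lambda-1=(1-2\rho)^2/(2\rho(1-\rho))$. Adding the two bounds,
$$\mathbb Ee^{-tV}\le\mu+4\rho(e^{Ca}-e^{-a})\le\mu\big[1+4\rho(e^{(C+1)a}-1)\big].$$
Since $\rho\le e^{-2J}$ and $a\le\sqrt J$, the bracket is at most $1+4(C+1)\,a\,e^{-2J+(C+1)\sqrt J}\le e^{\varepsilon a}$. ∎

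**Proposition 4.2** (Node-wise error). *Under regular conditioning, every maximizer $s$ of $Q$ and every target $v$ satisfy*
$$\mathbb P(s_v\ne z_i^{(v)})\le2e^{-(1-\varepsilon)\mathcal E_v}.$$

*Proof.* We use twice the elementary inequality
$$\tau(\sigma x)\ge x\wedge(\lambda\sigma)\qquad(x\in\mathbb R,\ \sigma=\pm1). \tag{7}$$
Let $H=\{\ell:a_\ell>\sqrt J\}$ be the set of strong layers. By (3), for every $S$,
$$\mathcal I_S\ge|S^c|J+a_S\ge|H|\sqrt J,\qquad\text{so}\qquad 2^{|H|}\le e^{\varepsilon\mathcal I_S}. \tag{8}$$

*Global estimation.* By Lemma 3.1, an error implies $\sum_\ell V_\ell\le0$. Apply (7) in each strong layer, and let $R\subseteq H$ collect the layers where the minimum is $\lambda\xi_\ell$. Then
$$\sum_{\ell\notin H}V_\ell+\sum_{\ell\in H\setminus R}X_\ell+\lambda\sum_{\ell\in R}\xi_\ell\le0. \tag{9}$$
For each fixed $R$, the first two sums are independent of the third. By Lemmas 2.1 and 4.2, their total satisfies the hypothesis of Lemma 4.1 with $S=R^c$. So (9) has probability at most $e^{-(1-\varepsilon)\mathcal I_{R^c}}$. A union bound over $R\subseteq H$, together with (8), gives $e^{-(1-\varepsilon)\mathcal E_\star}$.

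*Individualized estimation.* By Lemma 3.1, an error in layer $\ell$ implies $X_\ell+\tau\big(\xi_\ell\sum_{r\ne\ell}V_r\big)\le0$. By (7), either
$$X_\ell+\sum_{r\ne\ell}V_r\le0\qquad\text{or}\qquad X_\ell+\lambda\xi_\ell\le0.$$
The first event is bounded as above, with $X_\ell$ kept as the term of layer $\ell$ and $R\subseteq H\setminus\{\ell\}$. Its probability is at most $\exp\{-(1-\varepsilon)\min_{S\ni\ell}\mathcal I_S\}$. The second has probability at most $e^{-(1-\varepsilon)\mathcal J_{\{\ell\}}}$, by Lemmas 2.1 and 4.1 with $S=\{\ell\}$ and $k=1$. ∎

### 4.3 Minimax Optimality

**Theorem 4.1** (Optimality of MAP refinement for both tasks). *Let (1) and Assumption 4.1 hold. Suppose that $\mathcal E_v\to\infty$ for some target, equivalently that $a_{[L]}\to\infty$. Then there is $\delta_n=o(1)$ such that*
$$\max_{v}\ \sup_{z^\star\in\mathcal P_n}\mathbb P\Big(\mathcal L(\hat z^{(v)},z^{(v)})>e^{-(1-\delta_n)\mathcal E_v}\Big)\longrightarrow0.$$

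*Proof.* Let $G_i\in\mathcal F_i$ be the event that $F_i$ holds and $\mathcal L(\tilde z^{(-i)},z^\star_{-i})\le\delta_{{\rm init},n}$. Then $G=\bigcap_iG_i$ has probability $1-o(1)$. Let $\pi_i$ be the sign for which $\pi_i\tilde z^{(-i)}$ is closest to $z^\star_{-i}$.

On $G_i$, the working labels $\pi_i\tilde z^{(-i)}$ give regular conditioning, and $\pi_i\hat s^{(i)}$ maximizes the corresponding $Q$. Proposition 4.2 yields
$$\mathbb P\big(G_i,\ \pi_i\hat s_v^{(i)}\ne z_i^{(v)}\big)\le2e^{-(1-\varepsilon)\mathcal E_v}.$$

On $G$, the vectors $\bar z^{(v,1)}$ and $\pi_1\pi_i\bar z^{(v,i)}$ differ in $o(n)$ places, while each community of $\bar z^{(v,i)}$ has $n/2+o(n)$ nodes. The alignment therefore outputs $\hat z_i^{(v)}=\pi_1\pi_i\hat s_v^{(i)}$. Averaging over $i$,
$$\mathbb E\big[\mathcal L(\hat z^{(v)},z^{(v)})\mathbf 1_G\big]\le2e^{-(1-\varepsilon)\mathcal E_v}.$$
Put $b_n=J\wedge a_{[L]}\to\infty$ and $\delta_n=\varepsilon+b_n^{-1/2}$. By Markov's inequality and (3), the probability in the theorem is at most $\mathbb P(G^c)+2e^{-\sqrt{b_n}}\to0$. ∎

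The bounds in [3, Section 4.2], stated as sums over subsets, also follow, since each sum dominates its largest term.

**Remark 4.1** (The homogeneous case). If $\rho=0$, then $J=\infty$, all labels of a node coincide, and $\mathcal E_v=a_{[L]}$. As in [3], the refinement then maximizes $Q(s)=s_\star\sum_\ell W_\ell$. The proof of Theorem 2.1 applies with $S=[L]$ and $R=\varnothing$, omitting the terms in $J$ and $\lambda$. Proposition 4.2 reduces to $\mathbb P(\sum_\ell X_\ell\le0)\le e^{-(1-\varepsilon)a_{[L]}}$, which follows from Lemma 2.1 at $t=1/2$. Both theorems therefore hold in this case too.

## Appendix A Proof of Proposition 4.1

We adapt the argument of [7]. Write $\|B\|_{\infty\to1}=\max x^\top By$, the maximum being over sign vectors $x,y$. Grothendieck's inequality, with the bound on its constant from [9], implies that
$$|\langle B,Z\rangle|\le2\|B\|_{\infty\to1}$$
for every real square matrix $B$ and every positive semidefinite $Z$ with unit diagonal.

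**The procedure.** Work on the $n-1$ nodes other than $i$, and write $z=z^\star_{-i}$. With $\theta_\ell$ as in the proof of Lemma 2.1, put
$$d_\ell=\theta_\ell(p_\ell-q_\ell)=g_\ell'(1)-g_\ell'(0),\qquad D=\sum_\ell d_\ell.$$
By (5), $d_\ell\asymp a_\ell/n$, so $D\asymp a_{[L]}/n$. Let $M$ have zero diagonal and entries
$$M_{jk}=\sum_\ell\theta_\ell\Big(A_{jk}^{(\ell)}-\frac{p_\ell+q_\ell}2\Big)\qquad(j\ne k).$$
Let $\hat Z$ maximize $\langle M,Z\rangle$, to within additive error $D$, over positive semidefinite $Z$ with unit diagonal. This semidefinite program is solvable in polynomial time. Let $ww^\top$ be a best rank-one approximation of $\hat Z$ in Frobenius norm, and output $\tilde z^{(-i)}=\operatorname{sign}(w)$, with $\operatorname{sign}(0)=1$.

**Concentration.** Condition on all labels, within $F_i$. The conditional mean $\bar M$ has off-diagonal entries $\frac12\sum_\ell d_\ell z_j^{(\ell)}z_k^{(\ell)}$. Hence the entries of $\bar M-\frac D2zz^\top$ have absolute sum $o(n^2D)$.

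The variable $\theta_\ell(A_{jk}^{(\ell)}-\mathbb EA_{jk}^{(\ell)})$ equals $Y_{jk}^{(\ell)}-\mathbb EY_{jk}^{(\ell)}$. By (5), its cumulant generating function is at most $Ct^2d_\ell$ for $|t|\le1$. For sign vectors $x,y$, that of $x^\top(M-\bar M)y$ is therefore at most $Ct^2n^2D$ for $|t|\le1/2$.

Put $\gamma=a_{[L]}^{-1/4}=o(1)$. The Chernoff bound with $t=\gamma/(2C)$, and a union bound over $x,y$, give
$$\mathbb P\big(\|M-\bar M\|_{\infty\to1}>\gamma n^2D\big)\le4^n\exp\{-cn\sqrt{a_{[L]}}\}\le e^{-n}.$$
Thus $\|M-\frac D2zz^\top\|_{\infty\to1}=o(n^2D)$ with probability at least $1-n^{-2}-e^{-n}$.

**Rounding.** On this event, compare $\hat Z$ with the feasible point $zz^\top$. Grothendieck's inequality gives
$$\frac D2\big[(n-1)^2-z^\top\hat Zz\big]\le D+4\Big\|M-\frac D2zz^\top\Big\|_{\infty\to1}=o(n^2D).$$
Since the entries of $\hat Z$ lie in $[-1,1]$,
$$\|ww^\top-zz^\top\|_F^2\le4\|\hat Z-zz^\top\|_F^2\le8\big[(n-1)^2-z^\top\hat Zz\big]=o(n^2).$$
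Every pair with $\tilde z_j^{(-i)}\tilde z_k^{(-i)}\ne z_jz_k$ contributes at least $1$ to the left side. By (6) on $n-1$ nodes, and because $\mathcal L\le1/2$, we conclude that $\mathcal L(\tilde z^{(-i)},z)=o(1)$. All bounds are uniform in $i$ and $z^\star$. ∎
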